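\documentclass[12pt,aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Surface scaling of density fluctuations in particle distributions with a finite causal horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oaknin argued that a causal horizon makes the variance of the mass in a large region grow with the area of its boundary. We determine when this law can hold for matter made of particles, if regions farther apart than a distance $\ell$ are exactly independent. In every dimension $d\ge2$, and for every integer $n\ge1$, we construct a homogeneous and isotropic particle distribution with this independence property, surface scaling of the variance, and a power spectrum proportional to $k^{2n}$ at small $k$. The construction needs $\ell$ to be only of the order of $n$ interparticle distances, and we prove that this order is optimal. We then show that no mechanism of finite range can generate these states from independent local noise. Every such mechanism leaves a number variance of at least the order of one per horizon volume, and this bound is attained up to a constant factor.
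\end{abstract}

\maketitle

\section{Introduction.}

In the standard Friedmann-Robertson-Walker cosmology, two regions separated by more than a comoving distance $\ell$, twice the particle horizon, have disjoint pasts. Fluctuations created in them by local physics are independent. If they arise on a uniform background and conserve mass and momentum, their power spectrum obeys ${\cal P}(k)=O(k^4)$ \cite{Zeldovich,RW}. The main result of Oaknin \cite{Oaknin} is that the variance of the mass in a region $V$ of size $L\gg\ell$ is then dominated by modes inside the horizon, and grows with the area of the boundary,
\begin{equation}\label{area}
(\Delta M_V)^2\simeq\frac{\rho^2}{\pi}\left[\int_0^\infty dk\,\frac{{\cal P}(k)}{k^2}\right]|\partial V| .
\end{equation}
This behaviour is called scale invariance in \cite{Oaknin}. We call it surface scaling. It is the slowest growth that a homogeneous system can sustain \cite{Beck}, and a special case of superhomogeneity or hyperuniformity, ${\cal P}(0)=0$ \cite{GJS,TS}.

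This paper studies (\ref{area}) for particles of unit mass. A {\it particle distribution} is a point process $N$ on $\R^d$ whose law is invariant under all translations, with density $\rho>0$ and locally finite second moments. We write $\lambda=\rho^{-1/d}$ for the interparticle distance and $N(f)=\int f\,dN$. The correlation measure $\gamma$ is defined by
\begin{equation}\label{gamma}
\Cov\big(N(f),N(g)\big)=\rho\iint f(x)\,g(x+y)\,dx\,\gamma(dy).
\end{equation}
It has the form $\gamma=\alpha-\rho\,dy$, where $\alpha\ge\delta_0$ is the mean configuration seen from a particle, that particle included.

We say that $N$ has {\it horizon} $\ell$ if its restrictions to any two sets at distance greater than $\ell$ are independent. Then $\gamma$ is supported in the closed ball $B_\ell$, and the structure factor
\begin{equation}
S(k)=\rho\,{\cal P}(k)=\int e^{ik\cdot y}\,\gamma(dy)
\end{equation}
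is analytic. For an isotropic distribution its leading term at small $k$ is therefore an even power $|k|^{2n}$.

\subsection{The known constructions.}

The usual examples of surface scaling are perturbed lattices \cite{GJS,TS}. They remember the position of the lattice at all distances. Gabrielli, Joyce and Torquato \cite{GJT} obtained high powers of $k$ by tiling space with cells of equal volume and placing particles so as to match the low multipole moments of each cell.

The strongest results we know of develop this idea. Lotz and Klatt \cite{LK} construct isotropic, non-crystalline distributions with suppression of arbitrarily high order, using a hierarchy of random bisections. Bj\"orklund \cite{Bjorklund} obtains arbitrarily high order, surface scaling and a hard core, with any prescribed essentially free ergodic translation action in $d\ge2$. He makes the cell masses integer by passing fractional parts along an infinite spanning forest. Both constructions use a structure of unbounded extent, and neither provides a finite horizon. The Ginibre process and the zeros of the Gaussian entire function \cite{LR} have rapidly decaying correlations, but again no finite horizon.

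Hyperuniform pair correlations of compact support have been proposed, and their realizability has been studied numerically \cite{TS,WST}. In the plane, the zeros of Gaussian Weyl-Heisenberg functions give hyperuniform charge distributions \cite{HKR}. These have finite range when the window has compact support, but they carry charges of both signs.

Two negative results are close to our subject. In $d=1$ a bounded variance forces periodic order \cite{AGL}. Large classes of Gibbs states with short-range interactions are not hyperuniform \cite{DF}.

\subsection{An unexamined assumption.}

The derivation in \cite{Oaknin} uses a Gaussian field, whose spectrum can be prescribed freely. Its particle example starts from a homogeneous and isotropic population that is assumed to have no long-wavelength fluctuations. For particles this assumption is serious. The number $N(V)$ is an integer while $\rho|V|$ in general is not, and the rounding errors of all the parts of a large region must cancel up to a boundary term.

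Three questions follow. Can this cancellation take place when distant regions are independent? If it can, how steep a spectrum does a given horizon allow? Can a causal mechanism create such a state? To our knowledge none has been answered for $d\ge2$.

\subsection{A sharp analysis.}

We answer all three. The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. We write $\partial_rV$ for the set of points within distance $r$ of $\partial V$.

\begin{theorem}\label{T1}
Let $d\ge2$, $\rho>0$, and let $n\ge1$ be an integer. If $\ell\ge Cn\lambda$, there is an isotropic particle distribution of density $\rho$ and horizon $\ell$, without coincident particles, such that
\begin{equation}\label{spec}
\lim_{k\to0}\frac{S(k)}{|k|^{2n}}>0,\qquad S(k)\le(C\lambda|k|)^{2n}\quad\mbox{for all }k .
\end{equation}
It obeys the surface law (\ref{area}). Moreover, with probability one, every bounded Borel set $V$ satisfies
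\begin{equation}\label{sure}
\big|N(V)-\rho|V|\big|\le C\rho\,|\partial_{C\lambda}V| .
\end{equation}
\end{theorem}

The case $d=3$, $n=2$ realizes the quartic spectrum of \cite{Oaknin} with particles and with exact independence beyond the horizon. The linear relation between $\ell$ and $n$ cannot be improved.

\begin{theorem}\label{T2}
Let $d\ge2$ and $n\ge1$. If the correlation measure of a particle distribution is supported in $B_\ell$ and $S(k)=O(|k|^{2n})$, then
\begin{equation}\label{upper}
\rho|B_\ell|\ \ge\ \binom{m+d/2}{m}^{2}\ \ge\ \frac{(n/2)^d}{\Gamma(1+d/2)^2},\qquad m=\left\lfloor\frac{n-1}{2}\right\rfloor .
\end{equation}
\end{theorem}

Hence, for $\ell\ge C\lambda$, the largest spectral exponent compatible with the horizon lies between $c\,\ell/\lambda$ and $C\ell/\lambda$.

For the third question, consider a homogeneous noise that is independent in disjoint regions: any countable family of independent marked Poisson processes and white noises. We call $N$ {\it locally generated with range} $\ell$ if it is a translation-covariant function of such a noise, and its restriction to each set is determined by the noise within distance $\ell/2$ of that set. The function is otherwise arbitrary. A locally generated distribution has horizon $\ell$.

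\begin{theorem}\label{T3}
In every dimension, a locally generated particle distribution of range $\ell$ satisfies
\begin{equation}\label{floor}
S(0)\ \ge\ \frac{1}{4\,[1+\rho(2\ell)^d]} .
\end{equation}
For all $\rho$ and $\ell$ there is an isotropic one with $S(0)\le C/[1+\rho(2\ell)^d]$.
\end{theorem}

So the states of Theorem \ref{T1} contain no correlation of any order beyond the horizon, and yet they cannot be generated locally with any finite range.

\section{Causal particle distributions with surface scaling.}

We first recall the exact form of (\ref{area}), which goes back to Martin and Yalcin \cite{MY}. By (\ref{gamma}), a distribution with a finite horizon satisfies
\[
\Var\,N(V)=\rho S(0)|V|-\rho\int|V\setminus(V-y)|\,\gamma(dy).
\]
Let $V$ be the dilation by $L$ of a fixed smooth bounded region, with unit normal $\nu$. Then $|V\setminus(V-y)|=\frac12\int_{\partial V}|y\cdot\nu|+o(L^{d-1})$, uniformly for $|y|\le\ell$. For isotropic $\gamma$ the identity $|t|=\frac2\pi\int_0^\infty(1-\cos kt)\,k^{-2}dk$ gives
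\begin{equation}\label{exact}
\Var\,N(V)=\rho S(0)|V|+\frac{\rho}{\pi}\left[\int_0^\infty dk\,\frac{S(k)-S(0)}{k^2}\right]|\partial V|+o(L^{d-1}).
\end{equation}
Surface scaling therefore holds exactly when $S(0)=0$. Its coefficient is then positive, because $S\ge0$ and $\gamma\ne0$.

\subsection{A lattice example.}

The main idea is easiest to see on $\Z^d$. Put an antisymmetric flux $\theta_{aa'}=-\theta_{a'a}$, defined modulo one, on each bond. Choose the fluxes uniformly at random, subject to the condition that
\[
N_a=\rho+\sum_{a'}\theta_{aa'}
\]
is an integer at every site $a$. Represent them in $(-\frac12,\frac12)$. If $\rho\ge d$, the $N_a$ are non-negative, and the number of particles in a region differs from its mean by the flux through the boundary.

The only relations among the fluxes fix the total flux, modulo one, through closed surfaces. For $d\ge2$, a closed surface can be split into two distant parts only if each part is closed. Hence distant regions share no relation, and are independent. For $d=1$ a closed surface is a pair of points, and the argument fails.

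Lemma \ref{L2} makes this precise. To reach Theorem \ref{T1} we must replace the lattice by a random tessellation with a finite horizon, and then cancel the higher multipoles at the optimal cost.

\subsection{Integer occupation numbers in the continuum.}

We work with random configurations of marked points. A random operation on a configuration is {\it local with range} $R$ if, conditionally on the input,
\begin{itemize}
\item the law of the output in a set $U$ depends only on the input within distance $R$ of $U$;
\item the outputs in two sets at distance greater than $2R$ are independent.
\end{itemize}
If the input has horizon $\ell$, then input and output jointly have horizon $\ell+2R$. Indeed, take one observable in each of two sets at distance greater than $\ell+2R$. The conditional expectation of their product factorizes, and the two factors depend on independent parts of the input. All our operations commute in law with Euclidean motions.

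An {\it $r$-net} is a set of points, with mutual distances at least $r$, that meets every closed ball of radius $2r$.

\begin{lemma}\label{L1}
There is a homogeneous and isotropic random $r$-net with horizon $Cr$.
\end{lemma}

\pf We use the theorem of Holroyd and Liggett \cite{HL}: there is a stationary random colouring of $\Z$ with four colours, in which neighbours have different colours and the colours of any two sets at distance greater than one are independent. Its transfer to graphs by a decomposition into paths follows \cite{Timar,Akbari}.

Take a set with mutual distances at least $s$, and join points closer than $2s$. Each point has at most $5^d$ neighbours. Give the points independent uniform labels. Direct each edge towards the larger label, and let each point number its neighbours in the order of their labels. The edge $x\to y$ has type $(i,j)$ if $y$ is the $i$th neighbour of $x$ and $x$ is the $j$th neighbour of $y$. The edges of one type form disjoint directed paths, with no cycles because the labels increase. Isolated points count as paths.

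Colour every path of every type by an independent copy of the Holroyd-Liggett colouring, restricted to an interval of the right length. This operation is local with range $Cs$: the maximal runs of a path inside a set have independent colours, whose law depends only on the length of the run. Each point now has a list of colours, one per type, and adjacent points have different lists. Go through the boundedly many possible lists in a fixed order, and keep a point if none of its neighbours has already been kept. The points kept have mutual distances at least $2s$, and every original point is within $2s$ of one of them. This thinning increases the horizon by at most $Cs$.

Now put $s_0=2^{-J}$. Take a Poisson process of density $s_0^{-d}$, and delete each point that has another point within distance $s_0$. Call the result $X_0$. Apply the thinning at the scales $s_0,2s_0,\dots,\frac12$ to get $X_J$. This set is invariant in law under Euclidean motions and has mutual distances at least $1$. Summing geometric series shows that its horizon is at most $C$, independently of $J$, and that each point of $X_0$ is within distance $2$ of $X_J$.

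The sets with mutual distances at least $1$ form a compact space in the vague topology, so a subsequence of the $X_J$ converges in law. Invariance passes to the limit. So does the horizon, through the factorization of Laplace functionals of continuous test functions with distant compact supports. Finally, $X_0$ meets any fixed ball of radius $\delta>0$ with probability tending to one. The limit therefore almost surely meets any fixed closed ball of radius $2+\delta$. Taking rational centres and rational $\delta$ shows that it is a $1$-net. Dilate it by $r$. \done

Consider a $1$-net with sites $a$ and Voronoi cells $\Omega_a$, so that $B(a,\frac12)\subset\Omega_a\subset B(a,2)$. Two sites are neighbours if their cells share a $(d-1)$-dimensional face. Each site has at most $9^d$ neighbours.

\begin{lemma}\label{L2}
Let $d\ge2$ and $\rho>0$. There is a local operation of range $C$ that assigns fluxes $\theta_{aa'}=-\theta_{a'a}\in(-\frac12,\frac12)$ to the pairs of neighbours, in such a way that
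\begin{equation}\label{Na}
N_a=\rho|\Omega_a|+\sum_{a'}\theta_{aa'}\in\Z\qquad\mbox{for every }a .
\end{equation}
\end{lemma}

\pf Fix the net, and regard the fluxes as elements of $\R/\Z$. Any finite set of the equations (\ref{Na}) can be solved, by sending the required flux from each constrained site along a path to an unconstrained site. By compactness the whole system has a solution. The solutions form a coset of the compact group $G$ of divergence-free fluxes. Give this coset the translated Haar probability measure.

A character of the group of all fluxes has the form $\chi_q(\theta)=\exp(2\pi i\sum q_{aa'}\theta_{aa'})$. Here the sum runs over faces, and $q$ is antisymmetric, integer valued and finitely supported. The mean of $\chi_q$ vanishes unless $\chi_q$ is trivial on $G$. By duality, that happens exactly when
\begin{equation}\label{grad}
q_{aa'}=h_a-h_{a'}
\end{equation}
for a finitely supported integer function $h$. In that case (\ref{Na}) gives $\chi_q(\theta)=\exp(-2\pi i\rho\sum_ah_a|\Omega_a|)$.

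We express both the condition and the phase locally. Let $J_q$ be the vector measure that has surface density $q_{aa'}\nu_{aa'}$ on each face, where $\nu_{aa'}$ is the unit normal pointing from $a$ to $a'$. If (\ref{grad}) holds, then $J_q=-\nabla h$, with $h(x)=h_a$ on $\Omega_a$. So $J_q$ is curl-free as a distribution, and
\[
\sum_ah_a|\Omega_a|=\int h\,dx=\frac1d\int x\cdot dJ_q .
\]

Conversely, suppose that $J_q$ is curl-free. Then $J_q=-\nabla h$ for a function $h$ of locally bounded variation, which is constant in each cell. The exterior of a large ball is connected, because $d\ge2$, so we may take $h=0$ there. The jumps of $h$ across faces are the integers $q_{aa'}$. Hence $h$ is integer valued and (\ref{grad}) holds. We have shown that
\begin{equation}\label{char}
\big\langle\chi_q(\theta)\big\rangle=
\begin{cases}
\exp\left(-\frac{2\pi i\rho}{d}\int x\cdot dJ_q\right)&\mbox{if $J_q$ is curl-free,}\\
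0&\mbox{otherwise.}
\end{cases}
\end{equation}

The right-hand side involves only the faces on which $q\ne0$, and each face is determined by the net within a bounded distance. Characters determine the law, so the first locality condition holds. If $q=q'+q''$, with the two parts carried by faces at positive distance from each other, then $J_q$ is curl-free if and only if both $J_{q'}$ and $J_{q''}$ are. So (\ref{char}) factorizes, which gives the second condition.

A non-zero $q$ carried by a single face never satisfies (\ref{grad}), since the complement of the face is connected. Each flux is therefore uniform on $\R/\Z$. Almost surely it has a unique representative in $(-\frac12,\frac12)$, and these representatives are antisymmetric. \done

\subsection{Cancellation of multipole moments.}

We want to cancel the moments up to degree $n$ using only $O(n^d)$ particles. Instead of matching them inside each cell, we spread the correction over a larger patch of particles, with displacements that decay as a Gaussian. Topological fixed-point arguments have been used for the related problem of spherical designs of optimal size \cite{BRV}.

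Call a finite set {\it determining} if no non-zero polynomial of degree at most $n$ vanishes on it.

\begin{lemma}\label{L3}
There are an integer $K\ge3$ and a number $\varepsilon>0$, depending only on $d$, with the following property. Let $n\ge1$, $Q=[-n,n]^d$ and $\Lambda=\Z^d\cap[-Kn,Kn]^d$. Let $E$ be a vector measure supported in $Q$, with total variation at most $\varepsilon$ in each unit cube centred on $\Z^d$. Then there are displacements $|u_y|\le\frac14$, $y\in\Lambda$, such that $\{y+u_y\}$ is determining and
\begin{equation}\label{match}
\sum_{y\in\Lambda}\big[p(y+u_y)-p(y)\big]=\int\nabla p\cdot dE\qquad\mbox{whenever }\deg p\le n .
\end{equation}
\end{lemma}

\pf {\it Interpolation.} Let $I_j$ be the Lagrange polynomials for the nodes $-n,\dots,n$. For $|t|\le\frac12$ and $j\ne0$,
\[
|I_j(t)|\le\frac{|t|}{|j-t|}\,\frac{(n!)^2}{(n+j)!\,(n-j)!}\le\frac{2|t|}{|j|}\,e^{-j^2/2n},
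\]
because the ratio of factorials equals $\prod_{i=1}^{|j|}[1-|j|/(n+i)]$.

Let $n'$ be the odd member of $\{n,n+1\}$, and let $T_{n'}$ be the Chebyshev polynomial. Put $\psi(s)=\pm(2/s)\,T_{n'}(s/2n')$, with the sign that makes $\psi(0)=1$. Then $\deg\psi\le n$, and $|\psi(s)|\le2/|s|$ for $|s|\le2n$. If $\deg p\le n$, interpolation of $s\mapsto p(s)\psi(s-t)$ is exact, so
\[
p(t)=\sum_j\varphi_j(t)\,p(j),\qquad\varphi_j(t)=I_j(t)\,\psi(j-t).
\]
For $j\ne0$ we have $|\varphi_j(t)|\le8|t|j^{-2}e^{-j^2/2n}$. Since $\sum_j\varphi_j=1$, also $|\varphi_0(t)-1|\le C|t|$.

Taking products over the coordinates gives, for $t\in[-\frac12,\frac12]^d$,
\begin{equation}\label{interp}
p(y+t)=\sum_{j\in Q\cap\Z^d}\varphi_j(t)\,p(y+j),\qquad
|\varphi_j(t)-\delta_{j0}|\le|t|\,\kappa_j\,e^{-|j|^2/2n},
\end{equation}
where $\kappa_j=C\prod_i(1+j_i^2)^{-1}$. Set $\varphi_j=0$ for $j\notin Q$, and $A=1+\sum_{j\in\Z^d}\kappa_j$.

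We use (\ref{interp}) at the {\it inner} sites of $\Lambda$, those with $\|y\|_\infty\le(K-1)n$. At the remaining, {\it outer}, sites we use Lagrange extrapolation from the nodes $Q\cap\Z^d$. For $|s|\le(K+1)n$, the bound $n!\ge(n/e)^n$ shows that $|I_j(s)|$ and $|I_j'(s)|$ are at most $[e(K+2)]^{2n}$. For every $y\in\Lambda$ and $|t|\le\frac12$ we thus have
\begin{equation}\label{beta}
p(y+t)-p(y)=\sum_{z\in\Lambda}\beta_{yz}(t)\,p(z),\qquad|\beta_{yz}(t)|\le|t|\,B_{yz},
\end{equation}
with continuous coefficients $\beta_{yz}$ that do not depend on $p$. For inner $y$, $B_{yz}=\kappa_{z-y}e^{-|z-y|^2/2n}$. For outer $y$, $B_{yz}$ equals $B_*=\sqrt d\,[e(K+2)]^{2nd}$ if $z\in Q$, and is zero otherwise.

{\it Weights.} Put $w_y=\exp[-\dist(y,Q)^2/4n]$. At outer sites $w_y\le e^{-(K-2)^2n/4}$. Since $|\Lambda|B_*\le(CK)^{3dn}$, we can fix $K$ so that $|\Lambda|B_*e^{-(K-2)^2n/4}\le1$ for all $n\ge1$. The inequality $\dist(z,Q)^2\le2\,\dist(y,Q)^2+2|z-y|^2$ gives $w_y^2e^{-|z-y|^2/2n}\le w_z$. As $w_z=1$ on $Q$, it follows that
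\begin{equation}\label{weights}
\sum_yB_{yz}w_y^2\le Aw_z,\qquad w_y\sum_zB_{yz}\le A .
\end{equation}

{\it Fixed point.} Apply (\ref{interp}) to the components of $\nabla p$. This gives $\int\nabla p\cdot dE=\sum_zf_z\cdot\nabla p(z)$, where
\[
f_z=\sum_{y\in Q\cap\Z^d}\ \int_{y+[-1/2,1/2)^d}\varphi_{z-y}(x-y)\,dE(x).
\]
By (\ref{interp}) and (\ref{weights}), $|f_z|\le2dA\varepsilon w_z$. Next write $p(y+u_y)-p(y)=\int_0^1u_y\cdot\nabla p(y+su_y)\,ds$, and apply (\ref{beta}) to $\nabla p$. We find that (\ref{match}) holds if
\begin{equation}\label{fixed}
u_z=f_z-\sum_yu_y\int_0^1\beta_{yz}(su_y)\,ds\qquad\mbox{for all }z\in\Lambda .
\end{equation}
Let $\tau=1/(4A)$ and $\varepsilon=\tau/(4dA)$. If $|u_y|\le\tau w_y$ for all $y$, the right-hand side of (\ref{fixed}) has norm at most $(\tau/2+A\tau^2)w_z\le\tau w_z$. Brouwer's theorem gives a solution in this compact convex set. Taking the lexicographically least one makes the choice measurable.

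Finally, suppose that $p$ vanishes at every $y+u_y$. By (\ref{beta}) and (\ref{weights}), $|p(y)|\le\tau A\max_\Lambda|p|=\frac14\max_\Lambda|p|$ for all $y\in\Lambda$. So $p$ vanishes on $\Lambda$, and hence identically. \done

\subsection{The distribution and its power spectrum.}

We now prove Theorem \ref{T1}. By rescaling, it is enough to do so for one value of $\rho$ that depends only on $d$. We also use an odd integer $b\ge9$. We shall fix $\rho$ first and $b$ afterwards, both independently of $n$.

{\it Patches.} Take a $1$-net with sites $a$ from Lemma \ref{L1}, and the integers $N_a$ from Lemma \ref{L2}. Take also an independent $R$-net with sites $v$, where $R=bn/8$. Give each $v$ an independent, uniformly distributed orthogonal matrix $O_v$ and an independent fair sign $\zeta_v$. Let $e_v$ be the first column of $O_v$. The patch $P_v$ is the union of the $b^d$ sublattices
\[
v+O_v(s+b\Lambda),\qquad s\in\Z^d,\quad\|s\|_\infty<b/2 .
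\]
It is a piece of a unit lattice, and lies within distance $8\sqrt d\,(K+1)R$ of $v$.

Each patch has at most $5^d$ points in a cell $\Omega_a$. The number of patches that meet a cell is bounded in terms of $d$ alone. So a cell contains at most $C_0$ patch points, where $C_0$ does not depend on $b$, $n$ or $\rho$. Almost surely none lies on a cell boundary. Fix $\rho$ by
\[
\rho|B_{1/2}|=C_0+9^d .
\]
Then $N_a\ge C_0$ by (\ref{Na}). Add independent uniform particles to each cell until it holds exactly $N_a$ particles, and call the resulting configuration $Y$.

{\it The local error.} Define the signed measure
\[
\eta_a=Y|_{\Omega_a}-\rho\,1_{\Omega_a}dx-\sum_{a'}\theta_{aa'}\,\delta_{(a+a')/2}.
\]
It is supported in $B(a,2)$, has total variation at most $C$, and has total mass zero by (\ref{Na}). Antisymmetry of the fluxes gives
\begin{equation}\label{Y}
Y-\rho\,dx=\sum_a\eta_a .
\end{equation}
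Define a vector measure $E_a$ by
\[
\int g\cdot dE_a=\int\!\!\int_0^1g\big(a+t(x-a)\big)\cdot(x-a)\,dt\,\eta_a(dx).
\]
It is supported in $B(a,2)$ and has total variation at most $C$. Since $\eta_a$ has zero mass, $\eta_a(p)=\int\nabla p\cdot dE_a$.

{\it The correction.} Write $a\to v$ if $v$ is the site of the $R$-net nearest to $a$, which is almost surely unique. Put
\[
F_v=\zeta_vD_v-\sum_{a\to v}E_a,\qquad
D_v=2^{-n}e_v\sum_{i=0}^{n-1}(-1)^{n-1-i}\binom{n-1}{i}\,\delta_{v+ie_v}.
\]
The finite difference $D_v$ serves to fix the leading term of the spectrum. It has total variation $\frac12$, and $\int\nabla p\cdot dD_v=2^{-n}(e_v\cdot\nabla)^np$ for $\deg p\le n$.

The measure $F_v$ is supported in $B(v,bn/2)$, because $2R+2\le bn/2$. Its total variation in any cube of side $b$ is at most $Cb^d$. Assign the share $b^{-d}F_v$ to each sublattice of $P_v$, and use the coordinates $x'$ defined by $x=v+O_v(s+bx')$. The gradient contributes a factor $1/b$, so
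\[
b^{-d}\int\nabla_xp\cdot dF_v=\int\nabla_{x'}p\cdot dE,
\]
where $E$ is supported in $Q$ and has total variation at most $C/b$ per unit cube. Fix $b$ so that $C/b\le\varepsilon$.

Apply Lemma \ref{L3} to each sublattice. Each particle moves by at most $b/4$, each displaced sublattice is determining, and the displaced patch $P_v'$ satisfies
\begin{equation}\label{patch}
(P_v'-P_v)(p)=\int\nabla p\cdot dF_v\qquad\mbox{for }\deg p\le n .
\end{equation}

{\it Removal of coincidences.} Let ${\cal M}_v$ be the set of labelled configurations obtained by moving each particle of $P_v'$ by less than $1$, in such a way that (\ref{patch}) still holds and every sublattice stays determining. Consider the map from the positions to the moments of degrees $1,\dots,n$. Its derivative with respect to the positions in any one sublattice is surjective, because a polynomial of degree at most $n$ whose gradient vanishes on a determining set is constant. So ${\cal M}_v$ is a non-empty smooth manifold. It is bounded and semialgebraic, and so has finite volume.

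Arbitrary velocities of two given particles can be compensated by a sublattice that contains neither. The positions of any two particles therefore define a submersion on ${\cal M}_v$. Resample $P_v'$ from the normalized volume on ${\cal M}_v$, independently for each $v$. Conditionally on all earlier choices, every pair of particles in a patch now has a joint density.

Let $N$ be $Y$ with every $P_v$ replaced by the resampled $P_v'$. Almost surely no two of its particles coincide. We have started from nets with horizon at most $Cn$ and applied a fixed number of local operations of range at most $Cn$. Hence $N$ is homogeneous and isotropic, with horizon $Cn$.

{\it Proof of (\ref{sure}).} By (\ref{Y}), $N(V)-\rho|V|=(N-Y)(V)+\sum_a\eta_a(V)$. No particle has moved by more than $b/4+1$, and $\eta_a(V)=0$ unless $B(a,2)$ meets $\partial V$. So only cells with $\dist(a,\partial V)\le b$ contribute, each by at most $C$. The balls $B(a,\frac12)$ around these sites have disjoint interiors and lie in $\partial_{b+1}V$. This proves (\ref{sure}), and shows that $N$ has density $\rho$.

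{\it Proof of (\ref{spec}).} Put $\mu_v=P_v'-P_v+\sum_{a\to v}\eta_a$. By (\ref{Y}) and (\ref{patch}),
\begin{equation}\label{mu}
N-\rho\,dx=\sum_v\mu_v,\qquad\mu_v(p)=\zeta_v\,2^{-n}(e_v\cdot\nabla)^np\quad\mbox{for }\deg p\le n .
\end{equation}
Each $\mu_v$ is supported in $B(v,Cn)$ and has total variation at most $Cn^d$. The $R$-net marked by these measures, and by $\zeta_v$ and $e_v$, has horizon $Cn$.

Suppose that each $Z_v$ is a function of $v$ and its marks, with $|Z_v|\le z$. Group the sites into cubes whose side exceeds the horizon and is at most $Cn$. Each cube holds at most $C$ sites, and cubes that do not touch are independent. For a large cube $W$ this gives
\begin{equation}\label{block}
\Var\sum_{v\in W}Z_v\le Cz^2|W| .
\end{equation}

Take a smooth real function $g$ of compact support with $\int g^2=1$, and put $f_L(x)=g(x/L)e^{ik\cdot x}$. By (\ref{gamma}), $L^{-d}\,\Var\,N(f_L)\to\rho S(k)$. For fixed $n$ we have $\mu_v(f_L)=g(v/L)\,\mu_v(e^{ik\cdot x})+O(1/L)$, and by (\ref{block}) the errors are negligible. Thus
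\begin{equation}\label{Slim}
\rho S(k)=\lim_{L\to\infty}L^{-d}\,\Var\sum_vg(v/L)\,\mu_v(e^{ik\cdot x}).
\end{equation}
The measure $\mu_v$ annihilates polynomials of degree less than $n$. Taylor's theorem about $v$ gives
\[
|\mu_v(e^{ik\cdot x})|\le Cn^d\,\frac{(Cn|k|)^n}{n!}\le(C|k|)^n .
\]
With (\ref{block}) and (\ref{Slim}) this proves the upper bound in (\ref{spec}).

Taking one more term, at fixed $n$, gives
\[
\mu_v(e^{ik\cdot x})=\zeta_v\,2^{-n}(ik\cdot e_v)^n\,e^{ik\cdot v}+O(|k|^{n+1}).
\]
The leading terms are uncorrelated because of the signs $\zeta_v$, and (\ref{block}) controls the remainders. Let $\rho'>0$ be the density of the $R$-net and $e$ a uniformly distributed unit vector. The triangle inequality for standard deviations yields
\[
\rho S(k)=4^{-n}\rho'\,\big\langle(k\cdot e)^{2n}\big\rangle+O(|k|^{2n+1}).
\]
This proves the limit in (\ref{spec}). In particular $S(0)=0$, and the surface law follows from (\ref{exact}). \done

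\subsection{The steepest spectrum allowed by the horizon.}

Theorem \ref{T2} follows from the classical bound of a quadrature weight by the Christoffel function \cite{Szego}, applied to the measure $\alpha$.

If $S(k)=O(|k|^{2n})$, then $\gamma$ annihilates all polynomials of degree less than $2n$. Since $\gamma=\alpha-\rho\,dy$ is supported in $B_\ell$ and $\alpha\ge\delta_0$, every real polynomial $p$ of degree at most $n-1$ satisfies
\begin{equation}\label{chris}
p(0)^2\le\int_{B_\ell}p^2\,d\alpha=\rho\int_{B_\ell}p^2\,dy .
\end{equation}

Put $\sigma=d/2-1$. For $y$ uniform in $B_\ell$, the variable $t=|y|^2/\ell^2$ has density $(\sigma+1)t^\sigma$ on $[0,1]$. The Jacobi polynomials $P_j^{(\sigma,0)}(1-2t)$ are orthogonal for this density. Their mean square is $(\sigma+1)/(2j+\sigma+1)$, and their value at $t=0$ is $\binom{j+\sigma}{j}$ \cite{Szego}. The corresponding orthonormal polynomials $p_j(y)$ have degree $2j$ in $y$, and
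\[
p_j(0)^2=\frac{2j+\sigma+1}{\sigma+1}\binom{j+\sigma}{j}^2=\binom{j+\sigma+1}{j}^2-\binom{j+\sigma}{j-1}^2,
\]
where the last term is zero for $j=0$.

Take $p=\sum_{j=0}^mp_j(0)\,p_j$, which has degree $2m\le n-1$. Both $p(0)$ and the mean of $p^2$ over $B_\ell$ equal $\sum_{j\le m}p_j(0)^2=\binom{m+d/2}{m}^2$. Substitution in (\ref{chris}) gives the first inequality in (\ref{upper}). The second follows from $m+1\ge n/2$ and from $\Gamma(x+s)\ge x^s\,\Gamma(x)$ for $s\ge1$, a consequence of log-convexity. \done

The restriction to $d\ge2$ in Theorem \ref{T1} is necessary, by the argument of \cite{AGL}. If $d=1$, the horizon is finite and $S(0)=0$, then $N([0,t))-\rho t$ is bounded in $L^2$. It is therefore the increment $\Phi_t-\Phi_0$ of a stationary function of the configuration. Integrality gives $e^{2\pi i\Phi_t}=e^{-2\pi i\rho t}e^{2\pi i\Phi_0}$. This contradicts the mixing implied by a finite horizon.

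\subsection{Amplitude of locally generated fluctuations.}

We turn to Theorem \ref{T3}. The lower bound comes from running the mechanism in a periodic box whose mean particle number is half an odd integer. It is similar in spirit to the commensurability arguments for quantum systems at fractional filling \cite{Oshikawa}.

Choose $L$ so that $\rho L^d$ is the smallest element of $\Z+\frac12$ that exceeds $\rho(2\ell)^d$. Then $L>2\ell$ and $\rho L^d\le\rho(2\ell)^d+1$. Divide space into cubes of side $h=L/M$, indexed by $z\in\Z^d$. The portions $\omega_z$ of the noise in these cubes are independent and identically distributed. The particle counts in the cubes have the form
\[
N_z=H\big((\omega_{z+j})_{\|j\|_\infty\le r}\big),\qquad r=\lceil\ell/2h\rceil+1,
\]
with $H$ integer valued. Since $L>2\ell$, we can take the integer $M$ so large that $4r<M$. By (\ref{gamma}), $\sum_z\Cov(N_0,N_z)=\rho h^dS(0)$.

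Define $N_z'$ by the same function $H$, applied to independent noise on the discrete torus $(\Z/M\Z)^d$. If $\|z\|_\infty\le2r$, the union of the two windows around $0$ and $z$ embeds in the torus, so $(N_0',N_z')$ has the same law as $(N_0,N_z)$. These values of $z$ are distinct modulo $M$. For all other points of the torus the two windows are disjoint, and the covariance vanishes.

The total $\sum_zN_z'$ therefore has mean $\rho L^d$ and variance $\rho L^dS(0)$. It is an integer, so it always differs from its mean by at least $\frac12$. Hence $\rho L^dS(0)\ge\frac14$, which proves (\ref{floor}).

For the matching example we use Matheron's dead leaves tessellation \cite{BGR}. Take a Poisson process of seeds $(y,t)$, of unit density in $\R^d\times[0,\infty)$, and put $R=\ell/6$. Assign each point of space to the earliest seed within distance $R$. In each non-empty cell $\Omega$, round $\rho|\Omega|$ at random to one of the adjacent integers, preserving its mean. Place that many independent uniform particles in the cell. These choices use independent marks of the seeds. The configuration in a set depends only on the seeds within distance $3R$, so it is locally generated with range $\ell$. It is also isotropic.

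Cover $B(y,R)$ by $C$ balls of radius $R/2$. The cell of $(y,t)$ is empty if each of them contains an earlier seed. The density of non-empty cells is therefore at most
\[
\int_0^\infty Ce^{-t|B_{R/2}|}\,dt\le C\ell^{-d}.
\]
Let $V$ be a large cube. Given the tessellation, $N(V)$ has mean exactly $\rho|V|$, and the cells contribute independently. A cell inside $V$ contributes at most $\frac14$ to the variance. A cell cut by $\partial V$ contributes at most $(\rho|B_R|+1)^2$, and the mean number of such cells is $o(|V|)$. It follows that $\rho S(0)\le C\ell^{-d}$. This is the required bound when $\rho\ell^d\ge1$. When $\rho\ell^d<1$ the Poisson process, with $S(0)=1$, suffices. \done

The proof of (\ref{floor}) used only integrality and a non-zero mean. It applies equally to an integer charge with positive net density, such as baryon number.

\section{Conclusions.}

In two or more dimensions, the surface law of \cite{Oaknin} is compatible with discrete matter, exact homogeneity and isotropy, and exact independence beyond the horizon. All the even exponents occur, up to a maximum whose order is the horizon measured in interparticle distances. We have not optimized the constants, and our distributions are not claimed to have the hard core obtained in \cite{Bjorklund}.

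A horizon alone does not produce the surface law. A particle distribution generated from independent local noise has a variance per unit volume of at least $1/[4\lambda^d+4(2\ell)^d]$, and this order can be reached. The term is very small when the horizon holds many particles, but by (\ref{exact}) it dominates in sufficiently large regions. Exact surface scaling therefore needs an initial state that is not itself locally generated.

These results concern the variance of the mass. They do not support the further proposal in \cite{Oaknin} that surface scaling explains the large-angle anisotropies of the microwave background. When ${\cal P}(k)=O(k^4)$, the spectrum ${\cal P}(k)/k^4$ of the gravitational potential is bounded at small $k$, whereas the Sachs-Wolfe plateau corresponds to a potential spectrum proportional to $k^{-3}$.

\begin{thebibliography}{99}

\bibitem{Zeldovich} Ya.~B. Zel'dovich, Adv. Astron. Astrophys. {\bf 3}, 241 (1965).

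\bibitem{RW} J. Robinson and B.~D. Wandelt, Phys. Rev. D {\bf 53}, 618 (1996).

\bibitem{Oaknin} D.~H. Oaknin, {\it Spatial correlations of primordial density fluctuations in the standard cosmological model}, arXiv preprint (May 2003).

\bibitem{Beck} J. Beck, Acta Math. {\bf 159}, 1 (1987).

\bibitem{GJS} A. Gabrielli, M. Joyce and F. Sylos Labini, Phys. Rev. D {\bf 65}, 083523 (2002).

\bibitem{TS} S. Torquato and F.~H. Stillinger, Phys. Rev. E {\bf 68}, 041113 (2003).

\bibitem{GJT} A. Gabrielli, M. Joyce and S. Torquato, Phys. Rev. E {\bf 77}, 031125 (2008).

\bibitem{LK} L. Lotz and M.~A. Klatt, {\it Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity}, arXiv:2605.22803.

\bibitem{Bjorklund} M. Bj\"orklund, {\it Hyperuniform Delone realizations and rigidity}, arXiv:2608.16547.

\bibitem{LR} R. Lachi\`eze-Rey, {\it Hyperuniform random measures, transport and rigidity}, arXiv:2510.18392.

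\bibitem{WST} H. Wang, F.~H. Stillinger and S. Torquato, {\it Realizability of iso-$g_2$ processes via effective pair interactions}, arXiv:2211.13781.

\bibitem{HKR} A. Haimi, G. Koliander and J.~L. Romero, J. Stat. Phys. {\bf 187}, 22 (2022).

\bibitem{AGL} M. Aizenman, S. Goldstein and J.~L. Lebowitz, J. Stat. Phys. {\bf 103}, 601 (2001).

\bibitem{DF} D. Dereudre and D. Flimmel, {\it Non-hyperuniformity of Gibbs point processes with short-range interactions}, J. Appl. Probab. (2024).

\bibitem{HL} A.~E. Holroyd and T.~M. Liggett, Forum Math. Pi {\bf 4}, e9 (2016).

\bibitem{Timar} \'A. Tim\'ar, {\it Finitely dependent random colorings of bounded degree graphs}, arXiv:2402.17068.

\bibitem{Akbari} A. Akbari {\it et al.}, {\it Online locality meets distributed quantum computing}, arXiv:2403.01903.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Ann. of Math. {\bf 178}, 443 (2013).

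\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975).

\bibitem{Oshikawa} M. Oshikawa, Phys. Rev. Lett. {\bf 84}, 1535 (2000).

\bibitem{BGR} C. Bordenave, Y. Gousseau and F. Roueff, Adv. Appl. Probab. {\bf 38}, 31 (2006).

\end{thebibliography}

\end{document}
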